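\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\rk}{\operatorname{rk}}

\title[A Direct Symmetric Boolean Decomposition]{A Direct Symmetric Boolean Decomposition of the Noncrossing Partition Lattices of Type $G(d,d,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H.~M\"uhle's theorem that the noncrossing partition lattice of $G(d,d,n)$ has a symmetric Boolean decomposition for all $d,n\geq 2$. In a single step, we cut the lattice into direct products of classical noncrossing partition lattices and two-element chains. The same construction covers the groups $G(d,1,n)$ and gives a closed formula for the $\gamma$-vector.
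\end{abstract}

\maketitle

\section{Introduction}

The noncrossing partitions of a finite ordered set form a graded lattice, first studied by G.~Kreweras \cite{Kre}. R.~Simion and D.~Ullman \cite{SU} split this lattice into Boolean lattices placed symmetrically about its middle rank. Such a \emph{symmetric Boolean decomposition} explains at once why the lattice is strongly Sperner and why its rank numbers are symmetric, unimodal and $\gamma$-nonnegative.

Every well-generated complex reflection group $W$ has a noncrossing partition lattice $\NC_W$, and Kreweras' lattice belongs to the symmetric group $G(1,1,n)$. For $G(2,1,n)$, V.~Reiner \cite{Rei} found a symmetric chain decomposition and P.~Hersh \cite{Her} a symmetric Boolean one. D.~Armstrong \cite[Open Problem~3.5.12]{Arm} asked about the strong Sperner property in general. An unpublished symmetric chain decomposition for $G(2,2,n)$, due to E.~Tzanaki, is mentioned in \cite{AR}. H.~M\"uhle then settled the last infinite family.

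\begin{theorem}[{\cite[Theorem~1.3]{Mue}}]\label{thm:main}
Let $d,n\geq 2$. Then $\NC_{G(d,d,n)}$ has a symmetric Boolean decomposition. In particular, it has a symmetric chain decomposition and the strong Sperner property, and its rank numbers are symmetric, unimodal and $\gamma$-nonnegative.
\end{theorem}

M\"uhle sorts the group elements by the image of one colored letter. He identifies the resulting parts using lists of atoms and coatoms, parabolic subgroups, and computations of fixed spaces. Two parts are off center, so he passes to a second decomposition, and he concludes by induction on $n$.

The purpose of this article is to give a direct proof. We use the model of D.~Bessis and R.~Corran \cite{BC}, which consists of partitions of a polygon together with its center. Each element is encoded by a classical noncrossing partition of $n-1$ consecutive vertices and a label that records what happens to the center. We sort the classical partitions by how they cross one fixed edge of the polygon, and read off the decomposition from a table with four rows. The argument needs no computation in the group and no induction within the family $G(d,d,n)$.

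Besides the model, we borrow Simion and Ullman's decomposition, whose short proof we include. Two further ingredients have forerunners in \cite{Mue}. The copies of Kreweras' lattice that we use occur in \cite[Remark~3.15]{Mue}, where sorting by them is set aside as unsuitable. Moreover, the first two rows of our table center a piece by gluing a second copy to it, as M\"uhle does for his parts $D_1$ and $D_2$.

M\"uhle supplements Theorem~\ref{thm:main} with a computer check of the strong Sperner property for the $26$ exceptional well-generated groups \cite[Theorem~1.4]{Mue}. We recover that statement for all groups without an exceptional factor, but we do not treat the exceptional groups; see Remark~\ref{rem:exceptional}.

Section~\ref{sec:prelim} fixes notation and states the model. Theorem~\ref{thm:main} is proved in Section~\ref{sec:decomposition}. Section~\ref{sec:remaining}, which is not needed for that proof, discusses the other groups and the $\gamma$-vector.

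\section{Preliminaries}\label{sec:prelim}

\subsection{Partially Ordered Sets}\label{sec:posets}

All posets are finite and carry a rank function. A subset inherits both the order and the rank function, so its ranks need not start at $0$. In a direct product, ranks add. We write $\mathbf 2$ for the chain with two elements of ranks $0$ and $1$.

Call a poset \emph{$r$-decomposable} if it can be partitioned into subsets $B$ with the following properties: $B$ is a Boolean lattice, the rank increases by one along each cover relation of $B$, and the ranks of the least and the greatest element of $B$ add up to $r$. For a graded poset of rank $n$, such a partition with $r=n$ is a \emph{symmetric Boolean decomposition}. Two rules are immediate from the definition.
\begin{itemize}
\item A disjoint union of $r$-decomposable subsets is $r$-decomposable.
\item The product of an $r$-decomposable and an $r'$-decomposable poset is $(r+r')$-decomposable.
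\end{itemize}

The second sentence of Theorem~\ref{thm:main} follows from the first for standard reasons. A part whose least element has rank $k$ contributes $t^k(1+t)^{n-2k}$ to the rank-generating polynomial. This polynomial therefore equals $\sum_k\gamma_kt^k(1+t)^{n-2k}$ with all $\gamma_k\geq0$. In other words it is \emph{$\gamma$-nonnegative}, and hence symmetric and unimodal. Boolean lattices split into symmetric saturated chains \cite{BTK}, so the whole poset does. Finally, a subset containing no chain of $k+1$ elements meets each of these chains $C$ in at most $\min(k,|C|)$ elements, and the $k$ middle ranks attain all these bounds. This is the \emph{strong Sperner property}.

\subsection{Classical Noncrossing Partitions}

Let $I$ be an interval of integers. A partition of $I$ is \emph{noncrossing} if there are no $a<b<c<e$ with $a,c$ in one block and $b,e$ in another. These partitions, ordered by refinement, form the graded lattice $\NC(I)$. The rank of a partition is $|I|$ minus its number of blocks. We let $\NC(\emptyset)$ be a single element of rank $0$.

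The intervals $[\min B,\max B]$ spanned by the blocks $B$ of $\pi\in\NC(I)$ are pairwise nested or disjoint. The maximal ones partition $I$, and we call them the \emph{components} of $\pi$. Let $\NC^\circ(I)$ consist of the partitions in which the two ends of $I$ share a block, and put $\NC^\circ(\emptyset)=\NC(\emptyset)$. For $a<b$, deleting the point $b$ gives an isomorphism
\begin{equation}\label{eq:circ}
\NC^\circ([a,b])\cong\NC([a,b-1])
\end{equation}
that lowers ranks by one.

\subsection{Noncrossing Partitions of Type $G(d,d,n)$}

Let $W$ be a well-generated complex reflection group of rank $n$, and let $\ell_T(w)$ be the least number of reflections with product $w$. Write $u\leq_Tv$ if $\ell_T(u)+\ell_T(u^{-1}v)=\ell_T(v)$. Then $\NC_W$ is the interval from the identity to a Coxeter element. It is graded of rank $n$, and up to isomorphism it does not depend on the Coxeter element \cite[Corollary~1.6]{RRS}.

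From now on fix $d,n\geq2$, and put $m=n-1$. Label the vertices of a regular $dm$-gon consecutively by the integers modulo $dm$, and denote its center by $*$. (If $dm=2$, take two antipodal points.) Let $\PP$ be the set of partitions of these $dm+1$ points such that
\begin{itemize}
\item the convex hulls of the blocks are pairwise disjoint, and
\item the induced partition of the vertices is invariant under $i\mapsto i+m$.
\end{itemize}
We order $\PP$ by refinement.

\begin{theorem}[{\cite[Sections~1.5 and~4]{BC}}]\label{thm:model}
The posets $\NC_{G(d,d,n)}$ and $\PP$ are isomorphic.
\end{theorem}

In particular, $\PP$ is graded of rank $n$. For $d=2$ this model was found independently by C.~Athanasiadis and V.~Reiner \cite{AR}.

\section{A Decomposition of $\NC_{G(d,d,n)}$}\label{sec:decomposition}

\subsection{The Setup}

For $0\leq j<m$ let $I_j=[j,j+m-1]$. Its $d$ translates $I_j+sm$, for $0\leq s<d$, partition the vertices. We call them \emph{windows}. Let
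\[
D=\{\flat,\,0,1,\ldots,d-1,\,\sharp\}
\]
be the lattice of rank two with least element $\flat$, atoms $0,1,\ldots,d-1$, and greatest element $\sharp$.

Given $\pi\in\NC(I_j)$, place a translate of $\pi$ in every window, and let $B$ be the block of $\pi$ that contains $j$. For each $x\in D$ we extend this partition of the vertices to a partition $\pi^x$ of all the points:
\begin{itemize}
\item in $\pi^\flat$, the center is a block by itself;
\item in $\pi^s$, for $0\leq s<d$, the center is added to $B+sm$;
\item in $\pi^\sharp$, the center and all $d$ translates of $B$ are merged into one block.
\end{itemize}

\begin{lemma}\label{lem:embedding}
For each $j$, the map $(\pi,x)\mapsto\pi^x$ is a rank-preserving isomorphism from $\NC(I_j)\times D$ onto a subset of $\PP$.
\end{lemma}

\begin{proof}
The windows lie in sectors of less than $180^\circ$ that meet only in the center, and the points $*,j,\ldots,j+m-1$ are in convex position in this order. Hence $\pi^\flat,\pi^s\in\PP$. In $\pi^\sharp$, every block except the merged one lies between two consecutive vertices of the merged block. Hence $\pi^\sharp\in\PP$.

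The map clearly preserves the order. Conversely, let $\pi^x\leq\sigma^y$. Restriction to $I_j$ gives $\pi\leq\sigma$. The block of the center meets no window, only the window $I_j+sm$, or all windows, according as the label is $\flat$, $s$, or $\sharp$. This gives $x\leq y$. Finally, both $\NC(I_j)\times D$ and $\PP$ are graded of rank $n$. So maximal chains are sent to maximal chains, and ranks are preserved.
\end{proof}

An element of $\PP$ may arise from several values of $j$. The next lemma selects the smallest one.

\begin{lemma}\label{lem:normal}
Every element of $\PP$ can be written in exactly one way as $\pi^x$, with $0\leq j<m$, $\pi\in\NC(I_j)$ and $x\in D$, subject to the following conditions.
\begin{itemize}
\item[$(\sharp)$] If $x=\sharp$, then the first component of $\pi$ ends at some $k<m$.
\item[$(\flat)$] If $x=\flat$, then the last component of $\pi$ starts at some $\ell<m$.
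\end{itemize}
\end{lemma}

\begin{proof}
Let $u\in\PP$, and let $\bar u$ be the induced partition of the vertices. We regard sets of vertices that are invariant under $i\mapsto i+m$ as $m$-periodic sets of integers.

Suppose first that some block $Z$ of $\bar u$ has the center in its convex hull. Then $Z\cup\{*\}$ is a block of $u$. There is only one such $Z$, so $Z+m=Z$. An equation $u=\pi^x$ forces $x=\sharp$ and $j\in Z$. Conversely, let $j\in Z$. Every other block lies between two consecutive vertices of $Z$, hence inside a window. So $u=\pi^\sharp$, where $\pi$ is the restriction of $u$ to $I_j$. If the first component of $\pi$ ends at $k$, then the element of $Z$ preceding $j$ is $k-m$. Thus $(\sharp)$ holds exactly when $j$ is the least nonnegative element of $Z$.

Now suppose that there is no such block, so that $x\neq\sharp$. Each block of $\bar u$ spans an arc shorter than a half-circle, and any two of these arcs are nested or disjoint. The maximal arcs therefore partition the vertices. Let $J$ be the set of their first vertices, so that $J+m=J$. Then $\bar u$ consists of the translates of some $\pi\in\NC(I_j)$ if and only if $j\in J$. In that case the maximal arcs inside $I_j$ are the components of $\pi$.

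If $\{*\}$ is a block of $u$, then $x=\flat$, and $u=\pi^\flat$ for each $j\in J$. If the last component of $\pi$ starts at $\ell$, then the element of $J$ preceding $j$ is $\ell-m$. Thus $(\flat)$ holds exactly when $j$ is the least nonnegative element of $J$.

Otherwise the center is attached to a block of $\bar u$. The arc of this block is maximal, since a segment from the center to the block would cross the chord of any larger arc. Its first vertex is $j+sm$ for a unique pair with $0\leq j<m$ and $0\leq s<d$. We have $u=\pi^s$ for this pair and for no other.
\end{proof}

\subsection{The Decomposition of Simion and Ullman}

For $\ell\in[a,b]$, let $Y_\ell$ be the set of partitions in $\NC([a,b])$ whose last component is $[\ell,b]$.

\begin{lemma}[{\cite[Theorem~2]{SU}}]\label{lem:su}
Let $a\leq b$. Then $\NC([a,b])$ is $(b-a)$-decomposable. If $a<b$, then so are $Y_a\cup Y_b$ and each $Y_\ell$ with $a<\ell<b$, and $\NC^\circ([a,b])$ is $(b-a+1)$-decomposable.
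\end{lemma}

\begin{proof}
We use induction on $b-a$, the case $a=b$ being trivial. The claim about $\NC^\circ$ follows from \eqref{eq:circ}. The set $Y_a\cup Y_b$ consists of the partitions in which $b$ either lies in the block of $a$ or is a singleton. Hence
\[
Y_a\cup Y_b\cong\NC([a,b-1])\times\mathbf 2,
\qquad
Y_\ell\cong\NC([a,\ell-1])\times\NC^\circ([\ell,b]).
\]
By the product rule, all these sets are $(b-a)$-decomposable. They partition $\NC([a,b])$.
\end{proof}

\subsection{The Decomposition of $\PP$}

Let $\pi\in\NC(I_j)$. Let $M$ be the component of $\pi$ that contains both $m-1$ and $m$, and put $M=\emptyset$ if there is none. Define
\[
L=\{i\in I_j\setminus M: i<m\},\qquad R=\{i\in I_j\setminus M: i\geq m\}.
\]
The partitions that share a given triple $(L,M,R)$ form a \emph{cell}
\[
X\cong\NC(L)\times\NC^\circ(M)\times\NC(R).
\]
Since $|M|\neq1$, Lemma~\ref{lem:su} shows that $X$ is $r(X)$-decomposable, where $r(X)$ is $m$ minus the number of nonempty sets among $L$ and $R$.

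The first component of $\pi$ ends before $m$ if and only if $L\neq\emptyset$. The last component starts before $m$ if and only if $R=\emptyset$. So Lemma~\ref{lem:normal} allows the label $\sharp$ exactly when $L\neq\emptyset$, and the label $\flat$ exactly when $R=\emptyset$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:model} and Section~\ref{sec:posets}, it suffices to show that $\PP$ is $n$-decomposable. Assign a set of labels $S\subseteq D$ to each cell $X$ of each $\NC(I_j)$ as follows.
\[
\begin{array}{c|c|c|c|c|c}
\text{type} & L & R & r(X) & S & r(S)\\ \hline
\mathrm{I}   & \neq\emptyset & \neq\emptyset & m-2 & \{0,\sharp\} & 3\\
\mathrm{II}  & \emptyset & \emptyset & m & \{\flat,0\} & 1\\
\mathrm{III} & \emptyset & \neq\emptyset & m-1 & \{0\} & 2\\
\mathrm{IV}  & \neq\emptyset & \emptyset & m-1 & \{\flat,0,1,\sharp\} & 2
\end{array}
\]
The label $1$ exists because $d\geq2$. Each $S$ is a Boolean subset of $D$, and $r(S)$ is the sum of its least and greatest rank. In every row $r(X)+r(S)=m+1=n$. By Lemma~\ref{lem:embedding}, the set
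\[
\{\pi^x:\pi\in X,\ x\in S\}\cong X\times S
\]
is therefore $n$-decomposable.

In every row, $S$ contains $\sharp$ and $\flat$ exactly when these labels are allowed. By Lemma~\ref{lem:normal}, the sets just constructed are pairwise disjoint, and they miss only
\begin{itemize}
\item the elements $\pi^s$ with $2\leq s<d$, and
\item the elements $\pi^1$ for which $\pi$ is not in a cell of type IV.
\end{itemize}
A single atom of $D$ is $2$-decomposable. So it remains to show, for each $j$ and $s$, that the partitions $\pi\in\NC(I_j)$ occurring in this list form an $(m-1)$-decomposable set.

For $s\geq2$ this set is $\NC(I_j)$, and Lemma~\ref{lem:su} applies. Let $s=1$. If $j=0$, then $\NC(I_0)$ is a single cell of type IV, and nothing is left. If $j\geq1$, write $I_j=[j,b]$, so that $j<m\leq b$. The cells of type IV are the sets $Y_\ell$ with $j<\ell<m$. What is left is the disjoint union of $Y_j\cup Y_b$ and the sets $Y_\ell$ with $m\leq\ell<b$, and Lemma~\ref{lem:su} applies again.
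\end{proof}

\begin{remark}
Let $n=3$. The single cell of $\NC(I_0)$ gives a Boolean lattice of rank $3$. The two elements of $\NC(I_1)$ are cells of types I and II, and each gives a two-element chain. The remaining elements form $(d-2)+(d-1)$ two-element chains. For $d=5$ we obtain one cube and nine chains, as in the example drawn in \cite{Mue}.
\end{remark}

\section{The Remaining Cases}\label{sec:remaining}

The same cells yield Hersh's theorem.

\begin{proposition}[{\cite[Theorems~5 and~7]{Her}}]\label{prop:typeB}
For $e\geq2$ and $m\geq1$, the lattice $\NC_{G(e,1,m)}$ has a symmetric Boolean decomposition.
\end{proposition}

\begin{proof}
Take $d=2$, and let $\mathcal Q\subseteq\PP$ consist of the elements $\pi^\flat$ and $\pi^\sharp$. Forgetting the center identifies $\mathcal Q$ with Reiner's lattice of centrally symmetric noncrossing partitions of a $2m$-gon \cite{Rei}. That lattice is isomorphic to $\NC_{G(e,1,m)}$; see \cite{Bes,BC}. It is graded of rank $m$. As in Lemma~\ref{lem:embedding}, the ranks of $\pi^\flat$ and $\pi^\sharp$ in $\mathcal Q$ are therefore $\rk\pi$ and $\rk\pi+1$.

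By Lemma~\ref{lem:normal}, $\mathcal Q$ is the disjoint union of the sets $X\times\{\sharp\}$, $X\times\{\flat\}$ and $X\times\{\flat,\sharp\}$, where $X$ runs over the cells of types I, II and IV, respectively. These sets are $m$-decomposable, since $(m-2)+2=m+0=(m-1)+1$.
\end{proof}

We have $\NC_{G(1,1,n)}\cong\NC([1,n])$ by \cite{Bia}, and the lattice of a reducible group is the product of the lattices of its factors. So Lemma~\ref{lem:su}, Theorem~\ref{thm:main} and Proposition~\ref{prop:typeB} combine to the following statement.

\begin{corollary}
If a well-generated complex reflection group $W$ has no exceptional irreducible factor, then $\NC_W$ has a symmetric Boolean decomposition. It is thus strongly Sperner, with symmetric, unimodal and $\gamma$-nonnegative rank numbers.
\end{corollary}

Comparing the two decompositions also gives the $\gamma$-vector. The rank-generating polynomials of $\NC([1,m])$ and $\mathcal Q$ are known to be
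\begin{align*}
A(t)&=\sum_k\frac1{k+1}\binom{2k}{k}\binom{m-1}{2k}t^k(1+t)^{m-1-2k},\\
B(t)&=\sum_k\binom{2k}{k}\binom{m}{2k}t^k(1+t)^{m-2k}.
\end{align*}
See \cite[Section~2.2]{Ath}, which also records the $\gamma$-vector in the case $d=2$ of the next result.

\begin{corollary}
The rank-generating polynomial of $\NC_{G(d,d,m+1)}$ is
\[
(1+t)B(t)+\bigl((d-1)m-1\bigr)\,tA(t).
\]
Hence $\gamma_0=1$, and for $k\geq1$ we have
\[
\gamma_k=\binom{2k}{k}\binom{m}{2k}+\frac{(d-1)m-1}{k}\binom{2k-2}{k-1}\binom{m-1}{2k-2}.
\]
\end{corollary}

\begin{proof}
Let $F_{\mathrm I},\ldots,F_{\mathrm{IV}}$ be the rank-generating polynomials of the cells of each type, summed over all $j$. They do not depend on $d$. The proof of Proposition~\ref{prop:typeB} gives $B=tF_{\mathrm I}+F_{\mathrm{II}}+(1+t)F_{\mathrm{IV}}$. So rows I, II and IV of the table together contribute $(1+t)B$. Row III contributes $tF_{\mathrm{III}}$, and the remaining elements contribute $t\bigl((d-1)mA-F_{\mathrm{IV}}\bigr)$.

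For $1\leq j<m$, the reflection $i\mapsto 2m-1-i$ maps $I_j$ to $I_{m-j}$ and exchanges types III and IV. Since $\NC(I_0)$ is one cell of type IV, we get $F_{\mathrm{IV}}=F_{\mathrm{III}}+A$. Adding the three contributions gives the formula.
\end{proof}

\begin{remark}\label{rem:exceptional}
We have neither used nor repeated the computation for the exceptional groups in \cite{Mue}. It relies on the criterion \cite[Proposition~4.4]{Mue} that a graded poset is strongly Sperner if it is Sperner and stays so each time a largest rank is deleted. For arbitrary graded posets this criterion fails.

Indeed, consider the poset with rank numbers $4,7,4$ and cover relations
\[
x_i\lessdot z\lessdot y_i,\qquad x_i\lessdot p_i\lessdot y_0,\qquad x_0\lessdot q_i\lessdot y_i\qquad(i=1,2,3).
\]
Both outer ranks can be matched into the middle one, so the poset is Sperner. It stays Sperner when the middle rank is deleted, because of the matching $x_0<y_1$, $x_1<y_0$, $x_2<y_2$, $x_3<y_3$. One more deletion leaves an antichain. However, the $12>7+4$ elements other than $x_0,z,y_0$ contain no chain of three elements.

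This example does not suggest that an exceptional lattice lacks the strong Sperner property. It is only the reason why we do not quote that conclusion here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arm} D.~Armstrong, \emph{Generalized noncrossing partitions and combinatorics of Coxeter groups}, Mem. Amer. Math. Soc. \textbf{202} (2009), no.~949.

\bibitem{Ath} C.~A.~Athanasiadis, \emph{Gamma-positivity in combinatorics and geometry}, S\'em. Lothar. Combin. \textbf{77} (2018), Art.~B77i.

\bibitem{AR} C.~A.~Athanasiadis and V.~Reiner, \emph{Noncrossing partitions for the group $D_n$}, SIAM J. Discrete Math. \textbf{18} (2004), 397--417.

\bibitem{Bes} D.~Bessis, \emph{The dual braid monoid}, Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003), 647--683.

\bibitem{BC} D.~Bessis and R.~Corran, \emph{Non-crossing partitions of type $(e,e,r)$}, Adv. Math. \textbf{202} (2006), 1--49.

\bibitem{Bia} P.~Biane, \emph{Some properties of crossings and partitions}, Discrete Math. \textbf{175} (1997), 41--53.

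\bibitem{BTK} N.~G.~de Bruijn, C.~van Ebbenhorst Tengbergen and D.~Kruyswijk, \emph{On the set of divisors of a number}, Nieuw Arch. Wiskunde \textbf{23} (1951), 191--193.

\bibitem{Her} P.~Hersh, \emph{Deformation of chains via a local symmetric group action}, Electron. J. Combin. \textbf{6} (1999), R27.

\bibitem{Kre} G.~Kreweras, \emph{Sur les partitions non crois\'ees d'un cycle}, Discrete Math. \textbf{1} (1972), 333--350.

\bibitem{Mue} H.~M\"uhle, \emph{Symmetric decompositions and the strong Sperner property for noncrossing partition lattices}, J. Algebraic Combin. \textbf{45} (2017), 745--775. Numbering follows arXiv:1509.06942.

\bibitem{Rei} V.~Reiner, \emph{Non-crossing partitions for classical reflection groups}, Discrete Math. \textbf{177} (1997), 195--222.

\bibitem{RRS} V.~Reiner, V.~Ripoll and C.~Stump, \emph{On non-conjugate Coxeter elements in well-generated reflection groups}, Math. Z. \textbf{285} (2017), 1041--1062.

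\bibitem{SU} R.~Simion and D.~Ullman, \emph{On the structure of the lattice of noncrossing partitions}, Discrete Math. \textbf{98} (1991), 193--206.

\end{thebibliography}

\end{document}
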